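\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rne}{\mathbb{R}^{n+1}}
\newcommand{\hn}{\mathcal{H}^{n}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of no mass drop]{An elementary proof of no
mass drop for mean convex mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metzger and Schulze proved that the level set flow of a compact mean
convex hypersurface satisfies Brakke's inequality with equality. We
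give a short proof of their theorem which uses no regularity theory
for weak flows. A maximum principle for three collinear points shows
directly that the arrival time is noncollapsed. The equality then
follows from a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rne$ be a bounded open set with $C^1$ boundary $M$.
We assume that $M$ carries a weak mean curvature vector in $L^2$ which
is a nonnegative multiple of the inner normal. A closed subset of
$\rne\times[0,\infty)$ is called a \emph{weak set flow} if, once
disjoint from a smooth compact mean curvature flow, it stays disjoint
from it. The largest weak set flow starting at $M$ is the \emph{level
set flow} of $M$. Under our assumptions it is the graph of a
continuous function $u:\bar\Omega\to[0,\infty)$, the \emph{arrival
time}; see \S\ref{pr} and Lemma~\ref{initial}. The region enclosed at
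time $t$ and its area measure are
\[
 K_t:=\{x\in\bar\Omega\ |\ u(x)\ge t\},\qquad
 \mu_t:=\hn\res\p^*K_t .
\]
Our purpose is to give a simple proof of the main theorem of
\cite{MS}.

\begin{thm}[Metzger--Schulze]\label{main}
For almost every $t$ the rectifiable set $\p^*K_t$ has a weak mean
curvature $\vec H\in L^2(\mu_t)$, and for all $0\le t_1\le t_2$ and all
$\phi\in C^2_c(\rne)$,
\begin{equation}\label{brakke}
 \mu_{t_2}(\phi)-\mu_{t_1}(\phi)=\int_{t_1}^{t_2}\!\!\int
 -\phi|\vec H|^2+\lan D\phi,\vec H\ran\,d\mu_t\,dt .
\end{equation}
\end{thm}

The double integral converges absolutely, so no mass can be lost in an
instant.

\begin{cor}
The measures $\mu_t$ depend continuously on $t\ge0$. In particular
they tend to zero at the extinction time.
\end{cor}

The theorem is the level by level form of the equation
\begin{equation}\label{star}\tag{$\star$}
 \dv\Big(\frac{Du}{|Du|}\Big)=-\frac1{|Du|}.
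\end{equation}
It is classical that $u$ solves \eqref{star} in the viscosity sense.
The difficulty is to prove it in the sense of distributions, since the
left hand side might contain a singular measure. We exclude this by
means of the following inequality.

\begin{thm}\label{three}
Suppose that $M$ is smooth with $H>0$, and extend $u$ by zero to
$\rne$. There is a constant $\Lambda>0$ such that, whenever $z$ lies on
the segment from $x$ to $y$,
\begin{equation}\label{3pt}
 u(z)\le\max\{u(x),u(y)\}+\Lambda\,|x-z|\,|y-z| .
\end{equation}
\end{thm}

Roughly speaking, \eqref{3pt} makes the map $x\mapsto x+rDu/|Du|$
injective where $|Du|$ is large compared to $r$. Changing variables by
this map and letting $r\to0$ gives the difficult half of \eqref{star}.

The varifold formulation of the flow is due to Brakke \cite{Br}, and
the level set flow to Chen--Giga--Goto \cite{CGG} and Evans--Spruck
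\cite{ES1}. The two were linked in \cite{ES4,Il}. The proof of
Theorem~\ref{main} in \cite{MS} studies a defect measure of the
elliptic regularisation. It relies on the compensated compactness of
\cite{ES4}, Brakke's regularity theorem, White's bound on the singular
set \cite{Wh} and a capacity argument. A shorter route can be assembled
from later work. Haslhofer--Kleiner \cite{HK} carried the noncollapsing
estimate of Sheng--Wang \cite{SW} and Andrews \cite{An} past
singularities by elliptic regularisation. They combined it with
one-sided minimisation and the local regularity theorem to obtain
curvature estimates. From these and partial regularity,
Colding--Minicozzi \cite{CM} deduced that $u\in C^{1,1}$, after which
\eqref{star} follows by cutting off the critical set. Payne \cite{Pa}
treats certain flows which are not mean convex, using stratification
and local regularity.

All these arguments first show that the flow is smooth off a small
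set. Ours never produces a smooth point after the first singular time,
and uses no monotonicity formula, local regularity theorem or varifold
limit. About the flow we quote only the existence of a Lipschitz
viscosity solution and, for nonsmooth $M$, short time existence and
the basic properties of weak set flows.

Several ideas are borrowed. Inequality \eqref{3pt} is an integrated
form of the interior noncollapsing estimate of \cite{SW,An,HK}. As it
contains no derivatives, it can be proved for the viscosity solution
itself, by an argument in the spirit of Korevaar \cite{Ko} and of
\cite{An}. The Jacobian of a normal map is used as in Steiner's formula
and in \cite{HeK}. The convolutions of \S\ref{pr} and their use in
Lemma~\ref{easy} come from Julin--Juutinen \cite{JJ}, and the weight
$t^{1/4}$ in Lemma~\ref{initial} from Hershkovits \cite{He}. As far as
we know, the direct proof of \eqref{3pt} and the passage from it to
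\eqref{star} are new.

\medskip\noindent
{\bf Outline}. In \S\ref{pr} we regularise $u$ by sup and inf
convolution and prove the easy half of \eqref{star}. In \S\ref{arg} we
prove Theorem~\ref{three}, then the other half of \eqref{star}, and
then Theorem~\ref{main}. A final lemma reduces $C^1$ initial data to
smooth ones.

\section{Preliminaries}\label{pr}

Until the proof of Theorem~\ref{main} we assume that $M$ is smooth with
$H>0$. For a symmetric matrix $X$ and a vector $p\ne0$, let $\tr_pX$ be
the trace of $X$ over $p^\perp$. By \cite[Theorems 7.4 and 7.5]{ES1},
applied to each component of $\Omega$, the level set flow of $M$ is the
graph of a Lipschitz function $u$, positive in $\Omega$ and zero on
$M$, which is a viscosity solution of $\tr_{Du}D^2u=-1$. Thus, at a
point of $\Omega$ where a $C^2$ function $\varphi$ touches $u$,
\begin{itemize}
\item if $D\varphi\ne0$, then $\tr_{D\varphi}D^2\varphi\ge-1$ for
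contact from above, and $\tr_{D\varphi}D^2\varphi\le-1$ for contact
from below;
\item for contact from below, $D\varphi$ and $D^2\varphi$ do not both
vanish.
\end{itemize}
We extend $u$ by zero and denote its Lipschitz constant by $L$.

We need two standard facts about a semiconvex function $f$. By
Alexandrov's theorem \cite[Theorem 14.25]{Vi}, at almost every point
$f$ has a second order Taylor expansion and $Df$, on its domain, is
differentiable with derivative $D^2f$. We call these \emph{Alexandrov
points}. By Jensen's lemma \cite[Lemma A.3]{CIL}, every local maximum
point of $f$ is a limit of Alexandrov points, outside any prescribed
null set, along which $Df\to0$ and $D^2f\le o(1)$. (Subtract a quartic
to make the maximum strict.)

For $\eps$ in a fixed sequence tending to zero, set
\[
 v_\eps(x):=\max_{h\in\rne}\Big\{u(x+\eps h)-\frac\eps4|h|^4\Big\},
 \qquad
 w_\eps(x):=\min_{h\in\rne}\Big\{u(x-\eps h)+\frac\eps4|h|^4\Big\}.
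\]
An optimal $h$ satisfies $|h|^3\le4L$. Both functions are $L$-Lipschitz
and converge uniformly to $u$; the first is semiconvex and the second
semiconcave. Let $\Omega^\eps$ be the set of $x\in\Omega$ with
$\dist(x,M)>\eps(4L)^{1/3}$.

\begin{lem}\label{conv}
At Alexandrov points in $\Omega^\eps$ the functions $v=v_\eps$ and
$w=w_\eps$ satisfy
\begin{align}
 D^2v&\ge-\tfrac3\eps|Dv|^{2/3}, &
 \tr_{Dv}D^2v&\ge-1\quad\text{if }Dv\ne0,\label{sub}\\
 D^2w&\le\tfrac3\eps|Dw|^{2/3}, &
 \tr_{Dw}D^2w&\le-1\quad\text{and }Dw\ne0.\label{super}
\end{align}
Moreover $Dv_\eps\to Du$ and $Dw_\eps\to Du$ almost everywhere.
\end{lem}

\begin{proof}
Let $h$ be optimal for $v$ at $x$. The function
$x'\mapsto u(x+\eps h)-|x+\eps h-x'|^4/(4\eps^3)$ touches $v$ from below
at $x$. Hence $Dv(x)=|h|^2h$ and $D^2v(x)\ge-3|h|^2/\eps$. Also $v$
touches $u(\cdot+\eps h)-\eps|h|^4/4$ from above at $x$, which gives the
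trace inequality. The proof for $w$ is symmetric. If $Dw(x)=0$, then
$h=0$ and $u(x)-|x'-x|^4/(4\eps^3)$ touches $u$ from below, which is
impossible.

If $u$ is differentiable at $x$, then
$\eps^{-1}(u(x+\eps h)-u(x))-|h|^4/4$ converges locally uniformly in $h$
to $\lan Du(x),h\ran-|h|^4/4$. The unique maximiser of the limit is
given by $|h|^2h=Du(x)$. So $Dv_\eps\to Du$ almost everywhere, and
likewise for $w_\eps$.
\end{proof}

One half of \eqref{star} now follows from Fatou's lemma. It corresponds
to Brakke's inequality and is known, compare \cite{ES4} and
\cite[\S2]{MS}.

\begin{lem}\label{easy}
We have $|Du|^{-1}\in L^1_{\rm loc}(\Omega)$, so that $\nu:=Du/|Du|$ is
defined almost everywhere in $\Omega$. For
$0\le\phi\in C_c^\infty(\Omega)$,
\[
 \int_\Omega\frac\phi{|Du|}\,dx\le\int_\Omega\lan D\phi,\nu\ran\,dx .
\]
\end{lem}

\begin{proof}
Take $w=w_\eps$ with $\phi$ supported in $\Omega^\eps$, and put
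$W=\sqrt{\delta^2+|Dw|^2}$ for $\delta>0$. Let $w_j$ be mollifications
of $w$ and define $W_j$ accordingly. By semiconcavity the functions
$-\dv(Dw_j/W_j)$ are bounded below independently of $j$. At Alexandrov
points in $\Omega^\eps$ they converge to
\[
 -\frac1W\Big(\tr_{Dw}D^2w+\frac{\delta^2}{W^2}\,
 \frac{D^2w(Dw,Dw)}{|Dw|^2}\Big)\ \ge\
 \frac{1-3\delta^{2/3}/\eps}{W},
\]
where we used \eqref{super}. Integration by parts and Fatou's lemma
give
\[
 \Big(1-\frac{3\delta^{2/3}}\eps\Big)\int\frac\phi W\,dx
 \le\int\Big\lan D\phi,\frac{Dw}W\Big\ran\,dx .
\]
Let $\delta\to0$ and then $\eps\to0$. Fatou's lemma first shows that
$\int\phi/|Du|\le\int|D\phi|$. So $Du\ne0$ almost everywhere in
$\Omega$, and the right hand side converges to $\int\lan D\phi,\nu\ran$.
\end{proof}

\section{The argument}\label{arg}

We begin with the maximum principle.

\begin{proof}[Proof of Theorem \ref{three}]
1) \emph{An interior maximum.} Since $u\le L\dist(\cdot,M)$, a large
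multiple of a defining function of $\Omega$ gives $\rho\in C^2(\rne)$
with bounded Hessian, $\rho\ge u$ in $\Omega$ and $\rho\le0$ outside
$\Omega$. Choose $\Lambda>0$ with $D^2\rho\ge-2\Lambda$. We write
\[
 z=(1-\lambda)x+\lambda y,\qquad\text{so that}\quad
 |x-z|\,|y-z|=\lambda(1-\lambda)|y-x|^2 .
\]
By convexity of $\rho+\Lambda|\cdot|^2$ we have
$\rho(z)\le(1-\lambda)\rho(x)+\lambda\rho(y)+\Lambda|x-z||y-z|$. Hence
\eqref{3pt} holds when $x,y\notin\Omega$.

Suppose that \eqref{3pt} fails for some triple. Then for some $\sigma>1$
and some closed ball $B\supset\bar\Omega$, the function
\[
 F(x,y,\lambda):=u(z)-\sigma\max\{u(x),u(y)\}
 -\Lambda\lambda(1-\lambda)|y-x|^2
\]
has a positive maximum on $B\times B\times[0,1]$. At any maximum point,
$z$ lies in $\Omega$ and differs from $x$ and $y$. Furthermore
$u(x)=u(y)$: if, say, $u(x)<u(y)$, then moving $x$ slightly towards $z$,
with $y$ and $z$ fixed, increases $F$. This common value is not zero, by
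the case already treated. So $x,y,z$ are distinct points of $\Omega$.

\smallskip
2) \emph{Regularisation.} With $v=v_\eps$ and $w=w_\eps$, put
\[
 F_\eps:=v(z)-\sigma\eps\log\big(e^{w(x)/\eps}+e^{w(y)/\eps}\big)
 -\Lambda\lambda(1-\lambda)|y-x|^2 .
\]
Then $F_\eps\to F$ uniformly. Fix $\eps$ so small that $F_\eps$ has a
maximum at which $x,y,z$ are distinct points of $\Omega^\eps$. The
subtracted logarithmic term is a smooth increasing function of $w(x)$
and $w(y)$, so $F_\eps$ is semiconvex. The two partial derivatives
$\theta_1,\theta_2$ of that function at the maximum are positive, with
sum $\sigma$.

Jensen's lemma gives $(x_k,y_k,\lambda_k)\to(x,y,\lambda)$ with
$DF_\eps\to0$ and $D^2F_\eps\le o(1)$. By Fubini's theorem we may take
$z_k$ to be an Alexandrov point of $v$, and $x_k,y_k$ to be Alexandrov
points of $w$. The matrices $D^2v(z_k)$, $-D^2w(x_k)$ and $-D^2w(y_k)$
are bounded below. Evaluating $D^2F_\eps\le o(1)$ on simultaneous
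translations of the three points shows that they are also bounded
above. So along a subsequence
\begin{gather*}
 (Dv,D^2v)(z_k)\to(p,Z),\\
 \theta_1(Dw,D^2w)(x_k)\to(p_1,X),\qquad
 \theta_2(Dw,D^2w)(y_k)\to(p_2,Y).
\end{gather*}

\smallskip
3) \emph{The conditions at the maximum.} Put $\ell=y-x$ and
$m=1-2\lambda$. The derivative of $F_\eps$ in $\lambda$ gives
$\lan p,\ell\ran=m\Lambda|\ell|^2$. The derivatives in $x$ and $y$ give
$p_1=(1-\lambda)(p+2\lambda\Lambda\ell)$ and
$p_2=\lambda(p-2(1-\lambda)\Lambda\ell)$. Thus, for some $q\perp\ell$,
\begin{equation}\label{first}
 p=q+m\Lambda\ell,\qquad p_1=(1-\lambda)(q+\Lambda\ell),\qquad
 p_2=\lambda(q-\Lambda\ell).
\end{equation}
Now vary $(x,y,\lambda)$ along a line with direction $(a,b,\tau)$. The
point $z$ then has velocity
\[
 c=(1-\lambda)a+\lambda b+\tau\ell
\]
and acceleration $2\tau(b-a)$. The second derivative of
$\lambda(1-\lambda)|\ell|^2$ is
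\[
 2\lambda(1-\lambda)|b-a|^2+4m\tau\lan\ell,b-a\ran-2\tau^2|\ell|^2
 =2\lan c-a,b-c\ran+2m\tau\lan\ell,b-a\ran .
\]
If $a\perp p_1$ and $b\perp p_2$, the terms quadratic in $Dw$ vanish in
the limit, and $D^2F_\eps\le o(1)$ becomes
\begin{equation}\label{second}
 Z(c,c)-X(a,a)-Y(b,b)\le2\Lambda\lan c-a,b-c\ran-2\tau\lan q,b-a\ran .
\end{equation}
The choice $a=b=0$, $\tau=1$ gives $Z(\ell,\ell)<0$, so $p\ne0$ by the
first inequality in \eqref{sub}. By \eqref{first}, $p_1$ and $p_2$ are
nonzero too. Lemma~\ref{conv} therefore yields
\begin{equation}\label{traces}
 \tr_{p_1}X+\tr_{p_2}Y\le-\sigma<-1\le\tr_pZ .
\end{equation}

\smallskip
4) \emph{Choice of the variations.} Take an orthonormal basis with
$\Lambda\ell=\alpha e_1$ and $q=\beta e_2$. By \eqref{first} the nonzero
vectors
\[
 a_0=\beta e_1-\alpha e_2,\qquad b_0=\beta e_1+\alpha e_2,\qquad
 c_0=\beta e_1-m\alpha e_2
\]
are orthogonal to $p_1$, $p_2$ and $p$ respectively. We apply
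\eqref{second} to the directions $(a_0,b_0,0)$ and $(ma_0,-mb_0,\tau)$,
where $\tau\ell=(1-m^2)\beta e_1$. In both cases $c=c_0$ and the last
term in \eqref{second} vanishes. With $S=X(a_0,a_0)+Y(b_0,b_0)$ we get
\begin{align*}
 Z(c_0,c_0)-S&\le2\Lambda(1-m^2)\alpha^2,\\
 Z(c_0,c_0)-m^2S&\le-2\Lambda(1-m^2)\beta^2 .
\end{align*}
Multiply the first line by $\beta^2$ and the second by $\alpha^2$, and
add. The right hand sides cancel. Since
$|a_0|^2=|b_0|^2=\alpha^2+\beta^2$ and $|c_0|^2=\beta^2+m^2\alpha^2$,
the result is
\[
 \frac{Z(c_0,c_0)}{|c_0|^2}\le\frac{X(a_0,a_0)}{|a_0|^2}
 +\frac{Y(b_0,b_0)}{|b_0|^2}.
\]
For $i\ge3$ the direction $(e_i,e_i,0)$ gives $Z_{ii}\le X_{ii}+Y_{ii}$.
The sum of these $n$ inequalities is
$\tr_pZ\le\tr_{p_1}X+\tr_{p_2}Y$, which contradicts \eqref{traces}.
\end{proof}

We can now reverse the inequality of Lemma~\ref{easy}.

\begin{prop}\label{dist}
For every Lipschitz function $\phi$ with compact support in $\Omega$,
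\begin{equation}\label{weak}
 \int_\Omega\lan D\phi,\nu\ran\,dx=\int_\Omega\frac\phi{|Du|}\,dx .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{easy} and mollification it suffices to prove ``$\le$'' for
smooth $\phi\ge0$. Let $U\Subset\Omega$ be an open set containing the
support of $\phi$, and take $v=v_\eps$ with $U\subset\Omega^\eps$.

Inequality \eqref{3pt} is preserved by translations, by adding
constants and by taking suprema. So it holds for $v$. Let $x$ be an
Alexandrov point of $v$. Letting $z\to x$ in \eqref{3pt}, we find
\begin{equation}\label{ball}
 \lan Dv(x),y-x\ran\le\Lambda|y-x|^2\qquad\text{whenever }v(y)\le v(x).
\end{equation}
Applying \eqref{3pt} to short segments with midpoint $x$, we find that
$D^2v(x)\ge-2\Lambda$ on $Dv(x)^\perp$.

Fix $r>0$ and put
\[
 j(s):=\big(1-s-(2n\Lambda s)^2\big)_+\quad(s\ge0),\qquad
 T(x):=x+r\frac{Dv(x)}{|Dv(x)|}.
\]
Let $G$ be the set of Alexandrov points of $v$ in $U$ at which $Dv\ne0$
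and $s:=r/|Dv|$ satisfies $j(s)>0$. On $G$ we have $2n\Lambda s<1$.

The map $T$ is injective on $G$. Indeed, suppose that $T(x)=T(y)$ with
$v(y)\le v(x)$. Then $|y-T(x)|=r$, and by \eqref{ball}
\[
 |y-x|^2=2s(x)\lan Dv(x),y-x\ran\le2\Lambda s(x)\,|y-x|^2 ,
\]
which forces $x=y$.

Next we bound the Jacobian on $G$. The matrix $DT-I$ has its range in
$Dv^\perp$. Hence $\det DT=\prod_{i=1}^n(1-k_i)$, where the $k_i$ are
the eigenvalues of the form $-sD^2v$ on $Dv^\perp$. We know that
$k_i\le2\Lambda s$, and $\sum k_i\le s$ by \eqref{sub}. So the positive
$k_i$ have a sum $P\le2n\Lambda s<1$, and the absolute values of the
others have a sum at least $P-s$. It follows that
\[
 \det DT\ge(1-P)(1+P-s)\ge1-s-P^2\ge j(s).
\]
Since $T$ is approximately differentiable at every point of $G$, the
area formula \cite[3.1.8, 3.2.5]{Fe} applies and gives
$\int_G(\phi\circ T)\,j(s)\,dx\le\int_U\phi\,dx$. This inequality
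involves only first derivatives of $v$. As $Dv_\eps\to Du\ne0$ almost
everywhere in $U$, we can let $\eps\to0$ and obtain
\[
 \int_U\frac{\phi(x+r\nu)\,j(r/|Du|)-\phi(x)}r\,dx\le0 .
\]
The function $j$ is bounded and Lipschitz, with $j(0)=1$ and $j'(0)=-1$.
So the integrand is bounded in absolute value by $C(1+|Du|^{-1})$, which
is integrable by Lemma~\ref{easy}, and it converges to
$\lan D\phi,\nu\ran-\phi/|Du|$ as $r\to0$. Dominated convergence
finishes the proof.
\end{proof}

It remains to read \eqref{weak} on the level sets.

\begin{lem}\label{mass}
For every $t>0$ the set $K_t$ has finite perimeter, and for all
$\phi\in C^1(\rne)$,
\begin{equation}\label{massformula}
 \mu_t(\phi)=\int_{\{u>t\}}\frac\phi{|Du|}-\lan D\phi,\nu\ran\,dx .
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume that $\phi\ge0$ on $\bar\Omega$. Since
$Du\ne0$ almost everywhere in $\Omega$, the set $\{u=t\}$ has measure
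zero. If $f$ is Lipschitz with compact support in $\Omega$, then
\eqref{weak} for $f\phi$ reads
\[
 \int f\Big(\frac\phi{|Du|}-\lan D\phi,\nu\ran\Big)dx
 =\int\phi\,\lan Df,\nu\ran\,dx\le\int\phi\,|Df|\,dx .
\]
Equality holds for $f=\min\{1,k(u-t)_+\}$. Let $k\to\infty$. By lower
semicontinuity of the total variation, $K_t$ has finite perimeter and
``$\le$'' holds in \eqref{massformula}. If instead $f$ runs through
mollifications of $\chi_{K_t}$, then $\int\phi|Df|\to\mu_t(\phi)$, and
we get ``$\ge$''.
\end{proof}

By the coarea formula \cite[Theorem 3.40]{AFP} we have
$|Du|\,dx=d\mu_t\,dt$, and for almost every $t$ the vector $\nu$ is the
inner normal of $\p^*K_t$ at $\mu_t$-almost every point. We identify the
mean curvature by the usual inner variation, as in \cite{HI} and
\cite[\S4]{MS}.

\begin{lem}\label{curv}
For almost every $t>0$ the set $\p^*K_t$ has weak mean curvature
$\vec H=Du/|Du|^2\in L^2(\mu_t)$.
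\end{lem}

\begin{proof}
The field $Du/|Du|^2$ lies in $L^2(\mu_t)$ for almost every $t$, by
Lemma~\ref{easy} and the coarea formula. Take
$0\le\zeta\in C_c^\infty((0,\infty))$ and $V\in C_c^\infty(\rne;\rne)$.
Put $f=\int_0^u\zeta$ and $f_s=f\circ(\mathrm{id}+sV)^{-1}$ for small
$|s|$. By \eqref{weak},
\[
 \int_\Omega|Df_s|-\frac{f_s}{|Du|}\,dx
 =\int_\Omega|Df_s|-\lan Df_s,\nu\ran\,dx\ge0,
\]
with equality at $s=0$. So the derivative of the left hand side at
$s=0$ vanishes. We compute it by a change of variables in the first
term and dominated convergence in the second:
\begin{align*}
 0&=\int_\Omega\big(\dv V-\lan D_\nu V,\nu\ran\big)|Df|
   +\frac{\lan V,Df\ran}{|Du|}\,dx\\
  &=\int_0^\infty\zeta(t)\int\dv_{\p^*K_t}V
   +\Big\lan V,\frac{Du}{|Du|^2}\Big\ran\,d\mu_t\,dt .
\end{align*}
Thus the inner integral vanishes for almost every $t$. Letting $V$ range
over a countable $C^1$-dense family proves the claim.
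\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now let $M$ be as in the introduction. By Lemma~\ref{initial} below, for
small $s>0$ its level set flow consists of smooth hypersurfaces
$M_s=\p\Omega_s$ with $H>0$, which converge to $M$ in $C^1$. In
particular the sets $\Omega_s$ increase to $\Omega$ as $s\searrow0$. By
the semigroup property, the flow after time $s$ is the level set flow
of $M_s$. So the arrival time $u$ is well defined, and $u-s$ is the
arrival time of $\Omega_s$. Applying Lemmas~\ref{mass} and~\ref{curv} to
each $\Omega_s$, we see that both hold for $\Omega$.

The $C^1$ convergence gives $\mu_t\to\mu_0$ as $t\to0$. Taking $\phi=1$
in \eqref{massformula} we obtain
$\int_\Omega|Du|^{-1}dx=\hn(M)<\infty$. Hence \eqref{massformula}
extends to $t=0$ for every $\phi$. For $0\le t_1\le t_2$ we conclude that
\[
 \mu_{t_2}(\phi)-\mu_{t_1}(\phi)=\int_{\{t_1<u\le t_2\}}
 \Big(-\frac\phi{|Du|^2}+\Big\lan D\phi,\frac{Du}{|Du|^2}\Big\ran\Big)
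 |Du|\,dx .
\]
By the coarea formula and Lemma~\ref{curv}, this is \eqref{brakke}.
\end{proof}

The last lemma is independent of everything above. Its conclusion is
known from \cite[\S3]{MS}; we give a shorter proof by barriers. We use
two basic properties of a weak set flow $N$ with time slices $N_t$.
\begin{itemize}
\item[(a)] $N_t$ lies within distance $\sqrt{2nt}$ of $N_0$.
\item[(b)] Let $\varphi$ be smooth near $(x_0,t_0)\in N$, where $t_0>0$,
and let $D\varphi\ne0$. If the restriction of $\varphi$ to
$N\cap\{t\le t_0\}$ has a local maximum at $(x_0,t_0)$, then
$\p_t\varphi\ge\tr_{D\varphi}D^2\varphi$ at that point.
\end{itemize}
The first is comparison with shrinking spheres. The second is the
barrier form of the definition, see \cite[Theorems 8 and 17]{HW}.

\begin{lem}\label{initial}
Let $M=\p\Omega$ be as in the introduction. On some interval $(0,t_*]$
the level set flow of $M$ is a smooth mean curvature flow
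$M_t=\p\Omega_t$ with $H>0$, and $M_t\to M$ in $C^1$ as $t\to0$.
\end{lem}

\begin{proof}
1) We start from the short time existence theorem of Ecker--Huisken for
locally Lipschitz data \cite[Theorems 2.1, 3.4 and 4.2]{EH}. It gives a
smooth flow $M_t=\p\Omega_t$, $0<t\le t_*$, which converges to
$M_0=M$ in Hausdorff distance. In a fixed neighbourhood of each point of
$M$, the set $\Omega_t$ is the subgraph of a function $f(\cdot,t)$,
continuous up to $t=0$, with $|D^kf|\le C_kt^{(1-k)/2}$ for $k\ge1$. In
particular the speed is at most $Ct^{-1/2}$.

Let $t_i\to0$ and $x_i\to x_0$. A subsequence of the rescalings
\[
 t_i^{-1/2}\big(f(x_i+t_i^{1/2}x,\,t_it)-f(x_i,0)\big)
\]
converges, locally uniformly for $t\ge0$ and smoothly for $t>0$, to an
entire graphical flow. Since $f(\cdot,0)\in C^1$, the limit starts from
the linear function $\lan Df(x_0,0),x\ran$. Comparison with large
spheres shows that it is static. Therefore $M_t\to M$ in $C^1$, and the
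principal curvatures of $M_t$ satisfy $\kappa_i=o(t^{-1/2})$ uniformly.

Let $d(\cdot,t)$ be the signed distance to $M_t$, positive inside. The
bound on the speed gives $|d(\cdot,t)-d(\cdot,0)|\le2C\sqrt t$. Put
$R=2C+\sqrt{2n}$. As $M_t$ is locally a single graph with curvature
$o(t^{-1/2})$, we can decrease $t_*$ so that $d$ is smooth on
$\{|d|\le R\sqrt t,\ 0<t\le t_*\}$ and satisfies there
\begin{equation}\label{distance}
 \p_td-\tr_{Dd}D^2d=Q\,d,\qquad
 Q:=\sum_i\frac{\kappa_i^2}{1-d\kappa_i}<\frac1{4t}.
\end{equation}
Here the $\kappa_i$ are taken at the nearest point of $M_t$.

\smallskip
2) Let $N$ be a closed set with properties (a) and (b). We claim that
for $t\le t_*$,
\begin{equation}\label{confine}
 N_0\cap\Omega=\emptyset\ \Rightarrow\ N_t\cap\Omega_t=\emptyset,
 \qquad
 N_0\subset\bar\Omega\ \Rightarrow\ N_t\subset\bar\Omega_t .
\end{equation}
In the first case (a) gives $d\le R\sqrt t$ on $N$, so
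$\varphi:=t^{-1/4}d\le Rt^{1/4}$ on $N$. If $\varphi$ is positive
somewhere on $N\cap\{0<t\le t_*\}$, it therefore attains a positive
maximum on this set. At that point \eqref{distance} gives
\[
 \p_t\varphi-\tr_{D\varphi}D^2\varphi=\Big(Q-\frac1{4t}\Big)\varphi<0,
\]
contrary to (b). In the second case replace $d$ by $-d$.

By \eqref{confine}, every weak set flow starting at $M$ is contained in
$M_t$ for $t\le t_*$. Since $(M_t)$ is itself a weak set flow, it is the
level set flow.

\smallskip
3) Any smooth domain which touches $M$ from inside has nonnegative mean
curvature at the point of contact. To see this, write $M$ and the
touching boundary locally as graphs of $f$ and $g\le f$, and put
$A(p)=p/\sqrt{1+|p|^2}$. Our hypothesis on $M$ gives
$\int\lan A(Df),D\psi\ran\ge0$ for Lipschitz $\psi\ge0$ with compact
support. Suppose that $\dv A(Dg)>0$ at the point of contact. Subtract a
quartic from $g$ to make the contact strict, and take
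$\psi=(g+\delta-f)_+$ with $\delta>0$ small. Then
$\int\lan A(Dg)-A(Df),D\psi\ran<0$, contrary to the monotonicity of $A$.

It follows that the static family $N_t=\rne\setminus\Omega$ has property
(b), because at such a maximum
$\p_t\varphi\ge0\ge\tr_{D\varphi}D^2\varphi$. Property (a) is trivial
for it. So \eqref{confine} gives $\Omega_h\subset\Omega$ for
$0<h<t_*$. Applying \eqref{confine} again, now to $N_t=M_{t+h}$, we get
$M_{t+h}\subset\bar\Omega_t$ for $t+h\le t_*$. Thus the flow moves
inwards, that is, $H\ge0$. No component of $M_t$ is minimal, so the
strong maximum principle gives $H>0$.
\end{proof}

\end{document}
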